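\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor}{Corollary}

\title{Arithmetic dependence of the free energy\\ for anyons on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ideal anyon gas on a long cylinder of arbitrary fixed
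circumference, and prove that its thermodynamics depends on the arithmetic
nature of the statistics parameter $\alpha$. At every positive temperature,
for all but countably many pressures and almost every flux through the
cylinder, the free energy per particle is continuous at each irrational
$\alpha$ and discontinuous at each rational $\alpha$. At zero flux and the
same pressures, the thermodynamic limits along even and odd particle numbers
differ precisely when $\alpha$ is an odd numerator fraction. The sharp bound
for this difference is given by the number-theoretic constant in the Hardy
inequality of Lundholm and Solovej.
\end{abstract}

\section{Introduction}

When two identical particles on a surface are interchanged, their wave
function may acquire an arbitrary phase $e^{i\alpha\pi}$ \cite{LM,W}.
Except for bosons ($\alpha=0$) and fermions ($\alpha=1$), the ideal gas of
such \emph{anyons} is a strongly correlated system with an unknown equation
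of state. An old question is whether its thermodynamics can tell a rational
$\alpha$ from an irrational one, or one kind of fraction from another.
There is a physical reason to expect this. If $\alpha=\frac{\mu}{\nu}$
(always a reduced fraction, with $\nu\ge1$), then a cluster of $\nu$ anyons
can encircle any other particle without picking up a phase. This fact
underlies the theory of anyon superconductivity \cite{CWWH}.

The question took a precise form in the work of Lundholm and Solovej
\cite{LS}. They proved Hardy and Lieb-Thirring inequalities for anyons in the
plane, and obtained a lower bound for the energy of the gas which is
proportional to the square of
\begin{equation}\label{C-alpha}
C_\alpha:=\inf_{j,k\in\Z}|(2j+1)\alpha-2k|=
\begin{cases}
\frac1\nu, & \text{if $\alpha=\frac\mu\nu$ with $\mu$ odd,}\\
0, & \text{otherwise}
\end{cases}
\end{equation}
(see \cite[Proposition 5]{LS}). They asked whether the special role of odd
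numerators belongs to the gas or only to their method, and arguments for a
genuine effect were given in \cite{LS2,L}. The rigorous results have since
pointed the other way. Lundholm and Seiringer \cite{LSe} proved upper and
lower bounds which are linear in $\alpha\in[0,1]$. Very recently, Ataei,
Fournais and Solovej \cite{AFS} showed that the ground state energy density in
the plane is a continuous function of $\alpha$.

We shall prove that on a cylinder the arithmetic dependence is real, however
wide the cylinder may be. Let $\Sigma:=\R\times(\R/R\Z)$, with points
$z=x+iy$, and let $\Sigma_L$ be the part $0<x<L$. Summing the planar
Aharonov-Bohm potential over periodic images gives
$\bA(z):=\nabla\arg\sinh(\pi z/R)$, cp.\ \cite{DO}. The Hamiltonian for $N$
ideal anyons is therefore
\begin{equation}\label{H}
H_N:=\sum_{j=1}^N D_j^2,\qquad
D_j:=-i\nabla_j+\alpha\sum_{k\ne j}\bA(z_j-z_k)+\frac{2\pi\theta}{R}\,\be_2,
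\end{equation}
acting on symmetric functions in $L^2(\Sigma_L^N)$, with Dirichlet conditions
at the two ends. Here $\theta\in\R$ is an external flux through the cylinder,
and we always take $0<\alpha<2$. At inverse temperature $\beta$ and pressure
$p>0$ (the force on a piston closing the cylinder), the Gibbs free energy is
\begin{equation}\label{G}
G_N:=\inf_{L>0}\big(F_N(L)+pL\big),\qquad
F_N(L):=-\beta^{-1}\ln\Tr e^{-\beta H_N}.
\end{equation}
We allow $\beta=\infty$, in which case $F_N(L)$ is the ground state energy.

\begin{thm}\label{thm:main}
Let $R>0$, $0<\beta\le\infty$ and $p>0$. As $N\to\infty$ through odd values,
$G_N/N$ has a limit $g(\alpha,\theta)$, and through even values it has the
limit $g(\alpha,\theta+\frac\alpha2)$. Set
$\bar g(\alpha):=\int_0^1 g(\alpha,\theta)\,d\theta$.
\begin{itemize}
\item[(i)] The function $\bar g$ is continuous on $(0,2)$. If $\alpha$ is
irrational, then $g(\alpha,\theta)=\bar g(\alpha)$ for all $\theta$.
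\item[(ii)] If $\alpha=\frac\mu\nu$, then $g(\alpha,\cdot)$ has period
$\frac1\nu$ and oscillation at most $\pi^2/(\nu R)^2$.
\item[(iii)] If $\beta<\infty$, there is a countable set $\Pc$, depending only
on $\beta$ and $R$, such that for $p\notin\Pc$ and \emph{every} rational
$\alpha=\frac\mu\nu$, the least period of $g(\alpha,\cdot)$ is exactly
$\frac1\nu$, and $g(\alpha,\theta)\neq\bar g(\alpha)$ for almost every
$\theta$.
\end{itemize}
Hence, for $\beta<\infty$, $p\notin\Pc$ and almost every $\theta$, the
function $\alpha\mapsto g(\alpha,\theta)$ is continuous at every irrational
point of $(0,2)$ and discontinuous at every rational point.
\end{thm}

Thus the free energy has the continuity properties of Thomae's popcorn
function. Our second main result concerns the gas without external flux, and
gives the constant \eqref{C-alpha} a thermodynamic meaning.

\begin{thm}\label{thm:odd}
Let $\theta=0$, and let $g_{\rm even}$ and $g_{\rm odd}$ be the limits of
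$G_N/N$ along even and odd $N$. Then, at all temperatures and pressures,
\begin{equation}\label{split}
|g_{\rm even}-g_{\rm odd}|\ \le\ \frac{\pi^2}{R^2}\,C_\alpha^2 .
\end{equation}
If $\beta<\infty$ and $p\notin\Pc$, then $g_{\rm even}\ne g_{\rm odd}$ if and
only if $\alpha$ is an odd numerator fraction. If $\beta=\infty$, then
\begin{equation}\label{split-lower}
|g_{\rm even}-g_{\rm odd}|\ \ge\ \frac{\pi^2}{R^2}\,C_\alpha^2
-3\Big(\frac{\pi p}{2}\Big)^{2/3},
\end{equation}
so that \eqref{split} is sharp for every $\alpha$, and $g_{\rm odd}$ is
discontinuous at every $\alpha=\frac\mu\nu$ with $p\,(\nu R)^3<2\pi^2/27$.
\end{thm}

To our knowledge these are the first results in which an exact thermodynamic
function of the ideal anyon gas is shown to depend on the arithmetic of
$\alpha$. The braid group of the cylinder, and spectra of small systems on it,
were studied by Hatsugai, Kohmoto and Wu \cite{HKW}. Flux periodicity was used
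as a numerical test of pairing in \cite{CGB}, and the flux unit $\frac1\nu$ is
known from the torus \cite{WDF}. The period in (ii) is therefore expected. The
main point is (iii): the dependence on the flux survives the thermodynamic
limit, for all denominators at once.

The mechanism is simple. When the $j$th particle from the left goes once
around the cylinder, it sees the flux $h+(j-1)\alpha$, where $h$ is the flux
through the left end. A very dilute gas therefore averages a one-particle
quantity along an orbit of the rotation by $\alpha$, and the orbit is finite
exactly when $\alpha$ is rational. In a dense gas or on a wide cylinder the
particles constantly overtake each other, and there is no small parameter.
We reach this regime by analytic continuation in the pressure. Analyticity is
familiar for one-dimensional classical gases \cite{vH} and quantum spin chains
\cite{Ar}. For anyons, however, the path integral has complex weights, and
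after taking absolute values it diverges at positive chemical potential. We
recover the necessary cancellations from the local exclusion principle of
\cite{LS}, which we extend to arbitrary external magnetic fields.

We should state clearly what is not proved. At zero temperature we obtain the
discontinuity only for denominators below a threshold depending on the
pressure. Also, by (ii) the jumps vanish as $R\to\infty$, in agreement with
\cite{AFS}. Whether they leave a trace in the plane, for instance as cusps at
rational $\alpha$, is not decided here.

Section 2 contains notation and basic comparison inequalities. In Section 3 we
extend the local exclusion principle. Section 4 establishes the thermodynamic
limit and parts (i) and (ii) of Theorem \ref{thm:main}. The dilute gas is
solved in Section 5. In Section 6 we prove analyticity, using a lemma from
complex analysis which is placed in the appendix. The proofs of the main
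results are completed in Section 7.

\section{Preliminaries}

\subsection{Particle statistics on a cylinder}

By the scaling $(\beta,p,G_N)\mapsto(\beta/R^2,pR^3,R^2G_N)$ we may take
$R=1$ from now on. Since
$e^{2\pi z}-e^{2\pi z'}=2e^{\pi(z+z')}\sinh\pi(z-z')$, the vector potentials in
\eqref{H} are the components of the closed one-form
\begin{equation}\label{one-form}
\Ac=\alpha\sum_{j<k}d\arg\big(e^{2\pi z_j}-e^{2\pi z_k}\big)
+2\pi h\sum_j dy_j,\qquad h:=\theta-\frac{N-1}{2}\,\alpha .
\end{equation}
We use $h$ rather than $\theta$ as the independent variable. It matters only
modulo $1$, because of the gauge transformation $\prod_je^{2\pi iy_j}$.
With $\Arg$ the principal branch, we have
\begin{equation}\label{separate}
d\arg\big(e^{2\pi z}-e^{2\pi z'}\big)
=2\pi\,dy+d\Arg\big(1-e^{2\pi(z'-z)}\big)\qquad\text{for } x>x'.
\end{equation}
Up to a gauge transformation, a particle thus adds $\alpha$ to the flux on its
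right, and has no effect on its left.

\subsection{Notation}

The Neumann operator $H^\Nc_N(L,h)$ is defined by the form
$\sum_j\|D_ju\|^2$ on all symmetric $u\in L^2(\Sigma_L^N)$ for which it is
finite, derivatives being taken away from the diagonals $z_j=z_k$. The
Dirichlet operator $H^\Dc_N(L,h)$ is defined by the closure of the form from
smooth functions with compact support away from the diagonals. Smooth
functions on $\overline{\Sigma}{}_L^N$ vanishing near the diagonals are a form
core for $H^\Nc_N$; see \cite[Lemma 2.1]{AFS}, whose proof by truncation and
logarithmic cut-offs applies unchanged.

For $\#\in\{\Dc,\Nc\}$ we write
$Z^\#_N(L,h)=e^{-\beta F^\#_N(L,h)}:=\Tr e^{-\beta H^\#_N(L,h)}$, with
$Z_0^\#:=1$, and $G_N(h)$ for the quantity \eqref{G}. By the diamagnetic
inequality (see \cite{HS} for the Neumann case), $Z_N^\#$ is at most its value
for free bosons, and hence at most $Z_1^\#(L,0)^N$.

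Let $W_{z,z'}$ be the conditional Wiener measure on paths
$\gamma:[0,\beta]\to\Sigma$ from $z$ to $z'$, with total mass
$e^{\beta\Delta}(z,z')$. The form $\Ac$ is smooth away from the diagonals,
which are polar. The Feynman-Kac formula therefore gives
\begin{equation}\label{FK}
Z_N^\Dc(L,h)=\frac1{N!}\sum_{\sigma\in S_N}\int dz_1\cdots dz_N
\int e^{i\int_\Gamma\Ac}\prod_{j=1}^N W_{z_j,z_{\sigma(j)}}(d\gamma_j),
\end{equation}
where $\Gamma=(\gamma_1,\dots,\gamma_N)$ and all paths stay in $\Sigma_L$.
By dominated convergence, $F_N^\Dc(L,h)$ is jointly continuous in
$(\alpha,h)$. The same holds for the ground state energy $E$. Indeed, for
$\beta>1$ we have $F\le E\le(\beta F+C)/(\beta-1)$, and $C$ and $E$ are bounded
uniformly in $(\alpha,h)$, so $F\to E$ uniformly as $\beta\to\infty$.

We write $\|t\|:=\dist(t,\Z)$ for $t\in\R$. The letters $c,C$ denote positive
constants which may change from line to line. A path is said to stay in, or to
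meet, an interval if its $x$-coordinate does so.

Part (c) of the next lemma is a version of the boundary deformation in
\cite[Proposition 3.1]{AFS}, with the error localized to the ends.

\begin{lem}[Cutting and stretching]\label{lem:cut}
(a) For all $L,L'>0$,
\begin{multline*}
\sum_{n=0}^N Z^\Dc_n(L,h)\,Z^\Dc_{N-n}(L',h+n\alpha)\le Z_N^\Dc(L+L',h)\\
\le Z_N^\Nc(L+L',h)\le\sum_{n=0}^N Z^\Nc_n(L,h)\,Z^\Nc_{N-n}(L',h+n\alpha),
\end{multline*}
and likewise in the presence of a bounded real one-body potential.

(b) $Z_N^\#(L,h)$ is nondecreasing in $L$.

(c) Let $0<\delta<L$, and let $n_\delta$ be the number of particles within
distance $\delta/2$ of the ends of $\Sigma_L$. Then
$$
Z_N^\Dc(L+\delta,h)\ \ge\
\Tr\exp\Big(-\beta\Big(H_N^\Nc(L,h)+\frac{\pi^2}{4\delta^2}\,n_\delta\Big)\Big).
$$
\end{lem}

Letting $\beta\to\infty$ gives the corresponding statements for ground state
energies.

\begin{proof}
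(a) Apply Dirichlet-Neumann bracketing at $x=L$. In the sector with $n$
particles to the left, \eqref{separate} shows that $\Ac$ is gauge equivalent
to the sum of the one-forms of the two groups, with fluxes $h$ and
$h+n\alpha$.

For (b) and (c), note that a map $(x,y)\mapsto(f(x),y)$ with $f$ increasing is
isotopic to the inclusion in $\Sigma$. The pull-back of $\Ac$ therefore has the
same integrals as $\Ac$ over all loops of unordered configurations, and the two
are related by a symmetric gauge transformation. Taking $f$ linear gives (b),
by the min-max principle.

For (c), let $\chi(x):=\sin(\pi r/2\delta)$ when the distance $r$ from $x$ to
$\{0,L+\delta\}$ is less than $\delta$, and $\chi(x):=1$ otherwise. Then
$f(x):=\int_0^x\chi^2$ maps $(0,L+\delta)$ onto $(0,L)$, and
$u\mapsto\chi\,(u\circ f)$, applied in every variable $x_j$, is unitary. It
maps the Neumann core into the Dirichlet form domain, and preserves the
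$y$-part of the energy. The $x$-part becomes, in each variable,
\begin{multline*}
\int\Big(\chi^6|D_xu|^2\circ f+\chi'^2|u\circ f|^2
+\chi\chi'\,\partial_x|u\circ f|^2\Big)dx\\
\le\int\Big(|D_xu|^2\circ f-\frac{\chi''}{\chi}\,|u\circ f|^2\Big)\chi^2\,dx .
\end{multline*}
Here $-\chi''/\chi$ equals $\pi^2/4\delta^2$ in the two end layers and vanishes
elsewhere, and $f$ maps each layer onto one of width $\delta/2$.
\end{proof}

\section{A local exclusion principle in external fields}

Let $\alpha_0:=\min\{\alpha,2-\alpha\}$. The two-particle case of
\cite[Lemma 7]{LS} states that, for planar anyons in a square $Q$ and any
symmetric $w$ of finite energy,
\begin{equation}\label{LS-local}
\int_{Q^2}\big(|D_1w|^2+|D_2w|^2\big)\ \ge\
0.112\,\frac{\alpha_0^2}{|Q|}\int_{Q^2}|w|^2 .
\end{equation}
No external field can remove this energy. To see this, we use a slice of the
wave function itself as a gauge transformation.

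\begin{lem}[Local exclusion in an external field]\label{lem:excl}
Let $\ell$ be a positive integer, and let $\ba$ be a real vector potential on
$\Sigma_\ell$ which is locally bounded outside a finite set. For every
symmetric $u\in L^2(\Sigma_\ell^n)$,
\begin{equation}\label{excl}
\sum_{j=1}^n\int_{\Sigma_\ell^n}|(D_j+\ba(z_j))u|^2\ \ge\
c\,\alpha_0^2\Big(\frac{n^2}{\ell}-8n\Big)\int_{\Sigma_\ell^n}|u|^2,
\end{equation}
where $c>0$ is universal and derivatives are taken away from the
singularities.
\end{lem}

\begin{proof}
First consider two planar anyons in the unit square $Q$, in the field $\ba$.
Let $u$ be symmetric and normalized, with energy $\epsilon$. The diamagnetic
and Poincar\'e inequalities give $\int(1-|u|)^2\le C\epsilon$. The truncation
$v:=u/\max\{1,|u|\}$ satisfies the same bound, has energy at most $\epsilon$,
and $|v|\le1$. By Fubini's theorem there is a point $\zeta$ in the upper right
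quarter of $Q$ such that $f:=v(\cdot,\zeta)$ has one-particle energy at most
$C\epsilon$, and $\int(1-|f|)^2\le C\epsilon$. On the lower left quarter $Q'$
the flux at $\zeta$ can be gauged away. After multiplying $f$ by a phase we
thus have $\int_{Q'}|(-i\nabla+\ba)f|^2\le C\epsilon$.

Define the symmetric function
$w(z_1,z_2):=v(z_1,z_2)\overline{f(z_1)}\,\overline{f(z_2)}$ on $Q'^2$. Then
$$
D_1w=\big((D_1+\ba(z_1))v\big)\,\overline{f(z_1)}\,\overline{f(z_2)}
-v\,\overline{(-i\nabla+\ba)f(z_1)}\;\overline{f(z_2)} .
$$
The singular set of $\ba$ is removable for $w$, since $w$ is bounded and the
set has codimension two. Hence the energy of $w$ \emph{without} external field
is at most $C\epsilon$. Moreover $\|w\|_2\ge\frac14-C\sqrt\epsilon$, so
\eqref{LS-local} implies $\epsilon\ge c\alpha_0^2$.

By scaling, the two-particle energy in a square of side $1/m$ is at least
$c\alpha_0^2m^2$, for every $\ba$. For $m\ge2$ this also holds on the cylinder,
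because $\sinh(\pi z)/z$ has an even analytic logarithm for $|y|<1$.

Now divide $\Sigma_\ell$ into $\ell m^2$ such squares, and fix the square in
which each particle lies. Among $n_i$ particles in one square we can form at
least $(n_i-1)/2$ disjoint pairs. We apply the two-particle bound to each pair,
including the fluxes of all other particles in $\ba$. The energy is thus at
least $c\alpha_0^2m^2(n-\ell m^2)\|u\|_2^2$. For $n\ge8\ell$ we take
$m=\lfloor\sqrt{n/2\ell}\rfloor$, and for $n<8\ell$ there is nothing to prove.
\end{proof}

Combining \eqref{excl} with
$\Tr e^{-\beta H}\le e^{-\beta E/2}\Tr e^{-\beta H/2}$ and the diamagnetic
inequality, we obtain for $0<\beta\le\infty$
\begin{equation}\label{superstable}
F_n^\Nc(\ell,h)\ \ge\ c\,n^2/\ell-C_\ell\,n,
\end{equation}
uniformly in $h$ and locally uniformly in $\alpha\in(0,2)$.

\section{The thermodynamic limit}

In this section $0<\beta\le\infty$ and $p>0$ are arbitrary.

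\begin{prop}[Existence and flux period]\label{prop:limit}
The limit $g(\alpha,h):=\lim_{N\to\infty}G_N(h)/N$ exists uniformly in $h$. It
is Lipschitz continuous in $h$, and has both $1$ and $\alpha$ as periods. Hence
it is constant for irrational $\alpha$. For $\alpha=\frac\mu\nu$ it has period
$\frac1\nu$ and oscillation at most $\pi^2/\nu^2$.
\end{prop}

By \eqref{one-form}, $h\in\theta+\alpha\Z$ for odd $N$ and
$h\in\theta+\frac\alpha2+\alpha\Z$ for even $N$. This $g$ is therefore the
function in Theorem \ref{thm:main}.

\begin{proof}
Lemma \ref{lem:cut}(a) gives
\begin{equation}\label{subadd}
G_{N+N'}(h)\le G_N(h)+G_{N'}(h+N\alpha),
\end{equation}
and in particular $G_N\le CN$. We also have $G_N\ge-CN$. This is trivial for
$\beta=\infty$. For $\beta<\infty$, comparison with free bosons gives
$t^NZ_N^\Dc(L,h)\le\exp(2tZ_1^\Dc(L,0))\le e^{CtL}$ for $0<t\le\frac12$, and we
choose $t$ with $Ct\le\beta p$.

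The form of $H_N^\Dc(L,h)-4\pi^2h^2N$ is affine in $h$, so that
$G_N(h)/N-4\pi^2h^2$ is concave. If a function $f$ has period $T$ and
$f(h)-4\pi^2h^2$ is concave, then
\begin{equation}\label{semiconcave}
f(h+t)\ \ge\ f(h)-4\pi^2t(T-t),\qquad 0\le t\le T.
\end{equation}
With $T=1$ this shows that $G_N/N$ has Lipschitz constant at most $4\pi^2$.

Let $O$ be the closure of $h+\alpha\Z$ in $\R/\Z$, and let $M_N:=\max_OG_N$.
By \eqref{subadd} this sequence is subadditive, so $M_N/N$ has a finite limit
$g(\alpha,h)$, which depends on $h$ only through $O$. Given $\epsilon>0$, there
is $r_0$ such that every $h'\in O$ satisfies $\|h'+r\alpha-h\|<\epsilon$ for
some $0\le r\le r_0$. Splitting $N+r_0=r+N+(r_0-r)$ in \eqref{subadd}, we find
$$
M_{N+r_0}\ \le\ G_N(h)+4\pi^2\epsilon N+Cr_0 .
$$
Since also $G_N(h)\le M_N$, we conclude that $G_N(h)/N\to g(\alpha,h)$. The
convergence is uniform by equicontinuity. For rational $\alpha$, the bound on
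the oscillation is \eqref{semiconcave} with $T=\frac1\nu$.
\end{proof}

\begin{prop}[Continuity of the flux average]\label{prop:cont}
The function $\bar g(\alpha)=\int_0^1g(\alpha,h)\,dh$ is continuous on $(0,2)$.
\end{prop}

\begin{proof}
By \eqref{subadd}, $\bar g=\inf_NN^{-1}\int_0^1G_N(h)\,dh$. Each $G_N$ is
bounded and is an infimum of continuous functions of $(\alpha,h)$. By Fatou's
lemma, $\bar g$ is upper semicontinuous.

For the other direction we display the dependence on $\alpha$ and $p$ where
needed. Fix $\alpha$, $\epsilon>0$ and $0<p'<p$, and let
$f(h):=g(\alpha,h;p')$. By uniform convergence there is $K\ge0$ such that
$G_n(h;\alpha,p')\ge n(f(h)-\epsilon)-K$ for all $n$ and $h$. Define $\delta$ by
$\pi^2/4\delta^2=\epsilon$, and let $K':=-\beta^{-1}\ln(1-e^{-\beta\epsilon})$,
with $K':=0$ if $\beta=\infty$. Choose an integer $\ell>\delta$ such that
$(p-p')\ell\ge p'\delta+K+K'$. We claim that, for $\alpha'$ close to $\alpha$,
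\begin{equation}\label{cell}
F_n^\Nc(\ell,h;\alpha')+p\ell\ \ge\
K'+\sum_{j=0}^{n-1}\big(f(h+j\alpha')-3\epsilon\big)
\qquad\text{for all $n\ge0$ and $h$.}
\end{equation}
This is clear for $n=0$, and follows from \eqref{superstable} for $n$ larger
than some $n_0$. For $1\le n\le n_0$, Lemma \ref{lem:cut}(c) bounds the
left-hand side from below by $F_n^\Dc(\ell+\delta,h;\alpha')-\epsilon n+p\ell$.
At $\alpha'=\alpha$ this is at least
$$
G_n(h;\alpha,p')-\epsilon n+(p-p')\ell-p'\delta\ \ge\ K'+n(f(h)-2\epsilon).
$$
Since $f$ has period $\alpha$, this exceeds the right-hand side of \eqref{cell}
by $\epsilon n$. The claim follows by continuity in $(\alpha',h)$.

Given $L$, let $k:=\lceil L/\ell\rceil$. We stretch $\Sigma_L$ to length
$k\ell$ and cut it into $k$ Neumann cells. By Lemma \ref{lem:cut} and
\eqref{cell},
$$
e^{-\beta pk\ell}Z_N^\Dc(L,h;\alpha')\le
e^{-\beta\sum_{j=0}^{N-1}(f(h+j\alpha')-4\epsilon)}
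\sum_{n_1+\dots+n_k=N}\ \prod_{i=1}^ke^{-\beta(K'+\epsilon n_i)} .
$$
The last sum is at most $1$, by the choice of $K'$. Hence
$$
G_N(h;\alpha',p)\ \ge\ \sum_{j=0}^{N-1}\big(f(h+j\alpha')-4\epsilon\big)-p\ell .
$$
For $\beta=\infty$ the same bound follows by minimizing over the $n_i$.
Integrating in $h$ and letting $N\to\infty$, we obtain
$\bar g(\alpha';p)\ge\bar g(\alpha;p')-4\epsilon$. Finally we let
$\epsilon\to0$ and $p'\to p$, using that $\bar g$ is concave, and hence
continuous, in $p$.
\end{proof}

\section{The dilute gas}

From now on $\alpha=\frac\mu\nu$ is rational. The ground state is handled by
Fourier expansion on circles, as in the magnetic Hardy inequality of Laptev and
Weidl \cite{LW}.

\begin{prop}[Ground state]\label{prop:ground}
If $\beta=\infty$, then $0\le g(\alpha,h)-e(\alpha,h)\le3(\pi p/2)^{2/3}$, where
\begin{equation}\label{e}
e(\alpha,h):=\frac{4\pi^2}{\nu}\sum_{j=0}^{\nu-1}\Big\|h+\frac j\nu\Big\|^2
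=\frac{\pi^2}{3}+\frac{4\pi^2}{\nu^2}
\Big(\Big\|\nu h+\frac{\nu-1}{2}\Big\|^2-\frac1{12}\Big).
\end{equation}
\end{prop}

\begin{proof}
Fix all coordinates except $y_j$. By \eqref{separate}, the flux through this
circle is $h+r_j\alpha$, where $r_j$ is the number of $k$ with $x_k<x_j$. Hence
$\int|D_ju|^2dy_j\ge4\pi^2\|h+r_j\alpha\|^2\int|u|^2dy_j$. The $r_j$ are a
permutation of $0,\dots,N-1$, so
$G_N(h)\ge4\pi^2\sum_{r=0}^{N-1}\|h+r\alpha\|^2$. Conversely,
$G_N(h)\le\sum_{r=0}^{N-1}G_1(h+r\alpha)$ by \eqref{subadd}, and
$$
G_1(h)=4\pi^2\|h\|^2+\min_L\,(\pi^2L^{-2}+pL)=4\pi^2\|h\|^2+3(\pi p/2)^{2/3}.
$$
The closed form in \eqref{e} follows from the Fourier series
$\|t\|^2=\frac1{12}+\sum_{m\ge1}(-1)^m(\pi m)^{-2}\cos2\pi mt$.
\end{proof}

For $\beta<\infty$ we pass to the grand canonical ensemble. Fix $h_0$, and let
$O:=(h_0+\frac1\nu\Z)/\Z$ be its orbit. At chemical potential $\lambda$ we set
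$$
\Xi^\#_L(\lambda):=\sum_{h\in O}\sum_{N\ge0}e^{\beta\lambda N}Z_N^\#(L,h),
$$
which is finite by \eqref{superstable}. Let $\Xi_{L,L'}(\lambda,\lambda')$ be
the corresponding Dirichlet partition function on $-L<x<L'$, with chemical
potential $\lambda$ for $x<0$ and $\lambda'$ for $x>0$, the step function being
subtracted from the Hamiltonian as a one-body potential.

\begin{lem}[Bounded surface energy]\label{lem:surface}
There is a convex function $P:\R\to[0,\infty)$ such that, for integers
$L,L'\ge2$, the quantities
$$
\Xi_L^\#(\lambda)\,e^{-\beta P(\lambda)L}\qquad\text{and}\qquad
\Xi_{L,L'}(\lambda,\lambda')\,e^{-\beta P(\lambda)L-\beta P(\lambda')L'}
$$
lie between $C^{-1}$ and $C$. The constant is independent of $L,L'$ and locally
uniform in $\lambda,\lambda'\in\R$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:cut}(a), $\Xi^\Nc_{L+L'}\le\Xi^\Nc_L\,\Xi^\Nc_{L'}$. Hence
$P:=\lim_L(\beta L)^{-1}\ln\Xi_L^\Nc$ exists, is convex and nonnegative, and
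$\Xi_L^\Nc\ge e^{\beta PL}$.

To join two Dirichlet systems, we insert between them a cell of length $1$
containing $n\in\{0,\dots,\nu-1\}$ particles. As $n$ varies, the flux to the
right of this cell takes each value in $O$ once. Thus
\begin{equation}\label{glue}
\Xi^\Dc_{L+1+L'}\ \ge\ c\,\Xi_L^\Dc\,\Xi_{L'}^\Dc,\qquad
c:=\min_{n<\nu,\ h\in O}e^{\beta\lambda n}Z_n^\Dc(1,h),
\end{equation}
and iterating gives $c\,\Xi_L^\Dc\le e^{\beta P(L+1)}$.

Let $\Xi^\pm_L$ be the Neumann partition function with the potential
$\pm\pi^2/4$ added within distance $\frac12$ of the ends. By Lemma
\ref{lem:cut}(c), $\Xi^+_L\le\Xi^\Dc_{L+1}$. By parts (a) and (b),
$$
\Xi_L^-\ \le\ \Xi^\Nc_{1/2}(\lambda+\pi^2/4)^2\;\Xi^\Nc_{L-1}(\lambda)
\ \le\ C\,\Xi_L^\Nc .
$$
Since $\ln\Tr e^{-\beta H}$ is convex in $H$, we have
$(\Xi_L^\Nc)^2\le\Xi_L^+\Xi_L^-$. It follows that
$\Xi_L^\Nc\le C\,\Xi_{L+1}^\Dc$, which completes the bounds on $\Xi_L^\#$.
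Finally, by bracketing and the argument for \eqref{glue},
\[
c\,\Xi^\Dc_{L-1}(\lambda)\,\Xi^\Dc_{L'}(\lambda')\ \le\
\Xi_{L,L'}(\lambda,\lambda')\ \le\ \Xi_L^\Nc(\lambda)\,\Xi^\Nc_{L'}(\lambda').
\qedhere
\]
\end{proof}

\begin{prop}[Positive temperature]\label{prop:dilute}
Let $\beta<\infty$. Then $P$ has positive one-sided derivatives, and
$p\mapsto g(\alpha,h_0)$ is its inverse function. As $p\to0$,
\begin{equation}\label{dilute}
g(\alpha,h_0)=\beta^{-1}\ln\big(\beta p/\Theta(h_0)\big)+o(1),
\end{equation}
where $\Theta(h_0)>0$ is a strictly monotone function of $\cos2\pi\nu h_0$.
\end{prop}

\begin{proof}
Write $g=g(\alpha,h_0)$. If $\lambda<g$, we sum the bound
$e^{\beta\lambda N}Z_N^\Dc(L,h)\le e^{\beta pL}e^{\beta(\lambda N-G_N(h))}$
over $N$ and $h\in O$, and obtain $P(\lambda)\le p$. If $\lambda>g$, there are
$L$ and a multiple $N$ of $\nu$ with $\lambda N-F_N^\Dc(L,h_0)>pL$. Repeating
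this cell gives $P(\lambda)>p$. Since $P$ is continuous, $P(g)=p$.

Fix an integer $\ell$. Let $M^\#$ be the matrix indexed by $O$ whose entry
$(h,h')$ is the sum of $e^{\beta\lambda n}Z_n^\#(\ell,h)$ over all $n\ge0$ with
$h+n\alpha=h'$ modulo $1$. By Lemma \ref{lem:cut}(a), $e^{\beta P\ell}$ lies
between the spectral radii of $M^\Dc$ and $M^\Nc$. The matrix
$e^{-\beta\lambda}(M^\#-1)$ has nonnegative entries, and as $\lambda\to-\infty$
it converges to a cyclic shift with weights
$$
Z_1^\#(\ell,h)=\vartheta(h)\Big(\frac{\ell}{\sqrt{4\pi\beta}}+O(1)\Big),
\qquad\vartheta(h):=\sum_{m\in\Z}e^{-4\pi^2\beta(m+h)^2}.
$$
The spectral radius of this shift is the geometric mean of its weights. Taking
$\lambda\to-\infty$ and then $\ell\to\infty$, we find
$$
\lim_{\lambda\to-\infty}\beta P(\lambda)\,e^{-\beta\lambda}=\Theta(h_0):=
\frac1{\sqrt{4\pi\beta}}\prod_{h\in O}\vartheta(h)^{1/\nu}.
$$
Thus the convex function $P$ is positive and tends to $0$ at $-\infty$. Its
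one-sided derivatives are therefore positive, and \eqref{dilute} follows.

By Poisson summation and Jacobi's triple product, $\vartheta(h)$ is a constant
multiple of $\prod_{n\ge1}|1+\kappa^{2n-1}e^{2\pi ih}|^2$, with
$\kappa:=e^{-1/4\beta}$. Since
$\prod_{j=0}^{\nu-1}(1+te^{2\pi ij/\nu})=1-(-t)^\nu$, we obtain
$$
\Theta(h_0)^\nu={\rm const}\cdot\prod_{n\ge1}
\Big(1+\kappa^{(4n-2)\nu}-2(-1)^\nu\kappa^{(2n-1)\nu}\cos2\pi\nu h_0\Big).
$$
All factors are positive and strictly monotone in $\cos2\pi\nu h_0$, in the
same direction.
\end{proof}

\section{Analyticity of the pressure}

We keep $\beta<\infty$, $\alpha=\frac\mu\nu$ and the orbit $O$ fixed.

\begin{thm}[Analyticity]\label{thm:analytic}
The pressure $P$ is real analytic on $\R$.
\end{thm}

We shall cut the path integral at places where there are few paths, all of
them short. This leads to a renewal equation whose kernel is small by the
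exclusion principle.

First we put the phase in a local form. By a \emph{family} we mean a finite set
$\Gamma$ of continuous paths $[0,\beta]\to\Sigma$ which never meet at equal
times, and whose $x$-coordinates are distinct at time $0$ and at time $\beta$.
Almost every $\Gamma$ in \eqref{FK} is a family. Representing $y$ in $[0,1)$,
we define a symmetric function of the configuration by
$$
b:=\alpha\sum_{x_j>x_k}\Big(2\pi y_j+\Arg\big(1-e^{2\pi(z_k-z_j)}\big)\Big)
+2\pi h\sum_jy_j,
$$
and set $\Phi(\Gamma,h):=\int_\Gamma\Ac-b(\Gamma(\beta))+b(\Gamma(0))$. In
\eqref{FK} the final points are a permutation of the initial points, so the
phase there equals $\Phi$. Label the paths by increasing initial
$x$-coordinate, and let $w(\gamma):=\int_\gamma dy-y(\beta)+y(0)\in\Z$. Then
\begin{equation}\label{local-phase}
\Phi(\Gamma,h)=2\pi\sum_j\big(h+(j-1)\alpha\big)\,w(\gamma_j)
+\alpha\sum_{j<k}\varphi(\gamma_j,\gamma_k),
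\end{equation}
where the real function $\varphi$ is defined by the case of two paths. By
\eqref{separate}, $\varphi(\gamma,\gamma')=0$ whenever $\gamma$ and $\gamma'$
stay in disjoint intervals. Note also that $e^{i\Phi}$ depends on $h$ only
modulo $1$.

\begin{lem}[Exclusion in the path integral]\label{lem:paths}
Let $V$ be a bounded complex function on $\Sigma$, and let $\Gamma_0$ be a
family. For $k$ in a finite set, let $J_k$ be an open interval of integer length
at most $\ell$, and let $z_{k,i},z'_{k,i}\in\Sigma$ for $1\le i\le a_k$. The
intervals may overlap. For $\sigma=(\sigma_k)\in\prod_kS_{a_k}$, let
$$
I(\sigma):=\int e^{i\Phi(\Gamma\cup\Gamma_0,h)}\prod_{k,i}
e^{\int_0^\beta V(\gamma_{k,i}(t))\,dt}\;
W_{z_{k,i},\,z'_{k,\sigma_k(i)}}(d\gamma_{k,i}),
$$
where $\Gamma=\{\gamma_{k,i}\}$ and each $\gamma_{k,i}$ stays in $J_k$. Assume
that $\Gamma\cup\Gamma_0$ is a family for almost every $\Gamma$. Then the
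average of $I(\sigma)$ over $\sigma$ has modulus at most
$\prod_kC^{a_k}e^{-ca_k^2/\ell}$, where $c$ and $C$ depend only on $\alpha$,
$\beta$ and a bound for $|V|$.
\end{lem}

\begin{proof}
The boundary terms $b$, and the part of $\int\Ac$ which involves only
$\Gamma_0$, are independent of $\Gamma$ and $\sigma$. We drop them. Let
$t_l:=l\beta/3m$, $0\le l\le3m$. For $\gamma\in\Gamma$, $\zeta\in\Gamma_0$ and
$m$ sufficiently large (depending on the paths), the integral of
$d\arg(e^{2\pi\gamma}-e^{2\pi\zeta})$ equals
$$
\sum_l\bigg(\int_{t_l}^{t_{l+1}}
d\arg\big(e^{2\pi\gamma(t)}-e^{2\pi\zeta(t_l)}\big)
+\Arg\frac{e^{2\pi\gamma(t_{l+1})}-e^{2\pi\zeta(t_{l+1})}}
{e^{2\pi\gamma(t_{l+1})}-e^{2\pi\zeta(t_l)}}\bigg).
$$
By dominated convergence it suffices to prove the bound, uniformly in $m$,
after making this replacement.

Then $I(\sigma)$ is the kernel $U(z,\sigma z')$ of an operator on
$L^2(\prod_k(J_k\times\R/\Z)^{a_k})$. This operator is an alternating product
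of multiplications by functions of modulus one and of Dirichlet semigroups with
generators $\sum_j((D_j+\ba_l(z_j))^2-V(z_j))$, where $\ba_l$ is the field of
static fluxes at the points $\zeta(t_l)$. All factors commute with the
projection $S$ onto functions which are symmetric within each group $k$. We
apply Lemma \ref{lem:excl} to each group, including the other groups in the
external field. On the range of $S$, the real part of each generator is then at
least $E:=\sum_k(ca_k^2/\ell-Ca_k)$.

Write $U=U_1U_2U_3$, corresponding to the three thirds of $[0,\beta]$. Then
$\|U_2S\|\le e^{-\beta E/3}$. The kernels of $U_1$ and $U_3$ are dominated by
free heat kernels times $C^{\sum a_k}$, so $U_1(z,\cdot)$ and $U_3(\cdot,z')$
have $L^2$-norms at most $C^{\sum a_k}$. By the Markov property, the average of
$I(\sigma)$ is $\langle\overline{U_1(z,\cdot)},U_2S\,U_3(\cdot,z')\rangle$, and
the bound follows.
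\end{proof}

For complex $\lambda,\lambda'$ we define $\Xi_{L,L'}(\lambda,\lambda')$ by
summing \eqref{FK} over $N$ and $h\in O$, with a factor
$\exp\int_0^\beta V(\gamma(t))\,dt$ for each path, where $V=\lambda$ for $x<0$
and $V=\lambda'$ for $x>0$.

\begin{lem}[Renewal equation]\label{lem:renewal}
Let $\Lambda\subset\C$ be a disk. There are an integer $\ell\ge2$ and an
analytic function $D(s,\lambda)$ on $\{|s|<2\}\times\Lambda$, with
$D(0,\lambda)=1$, such that the series
\begin{equation}\label{gen}
\Gc(s,s';\lambda,\lambda'):=\sum_{m,m'\ge1}
\Xi_{m\ell,m'\ell}(\lambda,\lambda')\,s^ms'^{m'}
\end{equation}
converges for small $s,s'$, and $D(s,\lambda)D(s',\lambda')\,\Gc$ extends
analytically to $|s|,|s'|<2$ and $\lambda,\lambda'\in\Lambda$.
\end{lem}

\begin{proof}
Let $\ell:=4d$ and $M:=d^2$, where $d$ is a large integer to be chosen. The
constants $c,C$ below depend only on $\alpha,\beta,\Lambda$, while $C_d$ may
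also depend on $d$.

\emph{Step 1: good windows.} We divide $\R$ into \emph{blocks}
$I_k:=[kd,(k+1)d)$. A path starting in $I_k$ is \emph{short} if it stays in
$((k-1)d,(k+2)d)$, and \emph{long} otherwise. For $-m<j<m'$, $j\ne0$, we call
$[j\ell-d,j\ell+d)$ a \emph{window}. Given a configuration of paths
contributing to $\Xi_{m\ell,m'\ell}$, a window is \emph{good} if at most $M$
paths start in it and no long path meets it. Otherwise it is \emph{bad}. At a
good window:
\begin{itemize}
\item paths starting to the left of it stay in $x<j\ell$;
\item paths starting to the right of it stay in $x>j\ell$;
\item paths starting in it stay in $|x-j\ell|<\ell/2$.
\end{itemize}
The good windows and the two walls $x=-m\ell$, $x=m'\ell$ divide the rest of
the cylinder into \emph{stretches}. We assign each path to the good window or
stretch in which it starts. Two paths stay in disjoint intervals unless they
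belong to the same window, to the same stretch, or to a window and an adjacent
stretch. Only in these cases can one path end where the other starts, or can
$\varphi$ be nonzero.

\emph{Step 2: the kernel.} The \emph{state} of a good window is the pair
$\xi=(h,\Gamma_\xi)$. Here $\Gamma_\xi$ is its family of paths, with positions
measured from the center of the window, and $h\in O$ is the flux at the left
wall plus $\alpha$ times the number of paths starting to the left of the
window. The states carry the measure inherited from \eqref{FK}. It consists of
counting measure in $h$, the measure $dz_1\cdots dz_r/r!$ for the $r\le M$
initial points, and for the path starting at $z_j$ either $W_{z_j,z_i}$ (no
$z_i$ being used twice) or $\int W_{z_j,z'}\,dz'$ with $z'$ outside the window,
restricted to short paths. This measure is finite. For each $h\in O$ we add two
atoms of mass one, without paths, representing a left and a right wall.

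Given the states $\xi=(h,\Gamma_\xi)$ and $\xi'=(h',\Gamma_{\xi'})$ at its two
ends, a stretch is described as follows. Its initial points are of two kinds.
The \emph{prescribed} ones are the final points of
$\Gamma_\xi\cup\Gamma_{\xi'}$ which lie in the stretch. There may also be any
number $f$ of \emph{free} ones, integrated with $dz_1\cdots dz_f/f!$. The
\emph{targets} are the free points, together with those initial points in the
two adjoining half-windows which are not final points of paths from their own
window. The family $\Gamma$ of the stretch joins its initial points bijectively
to the targets, subject to these conditions: no path touches a wall, no long
path meets an end window, all windows inside the stretch are bad, and
$h'=h+\alpha(|\Gamma_\xi|+|\Gamma|)$ modulo $1$. We give it the weight
$$
e^{i\Phi(\Gamma_\xi\cup\Gamma\cup\Gamma_{\xi'},h)-i\Phi(\Gamma_{\xi'},h')}
\prod_{\gamma\in\Gamma_\xi\cup\Gamma}e^{\int_0^\beta V(\gamma(t))\,dt}.
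$$
By \eqref{local-phase} and Step 1, the weight of the whole configuration is the
product of the weights of its stretches.

Let $K_n(\xi,\xi';\lambda)$ be the integral of this weight over all stretches,
when $\xi$ and $\xi'$ are a distance $n\ell$ apart and $V=\lambda$. Define
$B_{r,r'}(\xi,\xi';\lambda,\lambda')$ in the same way for the stretch containing
the origin, with $\xi$ at $-r\ell$ and $\xi'$ at $r'\ell$. Both kernels are set
to zero if $\xi$ is a right wall or $\xi'$ is a left wall. In both, we integrate
at a fixed number of paths and then sum over this number. We shall show that,
for large $d$, these sums converge absolutely and, almost everywhere,
\begin{equation}\label{kernel-bound}
|K_n|\le C_d\,e^{-n},\qquad |B_{r,r'}|\le C_d\,e^{-r-r'}.
\end{equation}
Granting this, $K(s,\lambda):=\sum_{n\ge1}s^nK_n$ and
$B:=\sum_{r,r'\ge1}s^rs'^{r'}B_{r,r'}$ are analytic families of Hilbert-Schmidt
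operators for $|s|,|s'|<2$. We decompose \eqref{FK} at fixed $N$ according to
its good windows, and then sum over $N$, $m$ and $m'$. For small $s,s'$ this
gives
$$
\Gc=\big\langle\chi_{\rm left},\,(1-K(s,\lambda))^{-1}\,B\,
(1-K(s',\lambda'))^{-1}\chi_{\rm right}\big\rangle,
$$
where $\chi_{\rm left}$ and $\chi_{\rm right}$ are the indicator functions of
the wall states. The lemma follows with the regularized determinant
$D:=\det_2(1-K)$, since $\det_2(1-K)\,(1-K)^{-1}$ is an entire function of the
Hilbert-Schmidt operator $K$ \cite[Chapter 9]{Si}.

\emph{Step 3: proof of \eqref{kernel-bound}.} We treat both kernels together,
with $n=r+r'$ in the second case. The stretch has at most $4n$ blocks and at
least $n-2$ bad windows. Let $\rho(\gamma)$ be the diameter of the $x$-range of
$\gamma$. A long path has $\rho\ge d$ and meets at most $3\rho/d$ windows, and
at most $|\Gamma|/M$ windows contain more than $M$ initial points. Hence, on
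the domain of integration,
\begin{equation}\label{bad}
1\ \le\ e^{-d^{3/2}(n-2)}\;e^{|\Gamma|}
\prod_{\gamma\ \rm long}e^{3\sqrt d\,\rho(\gamma)} .
\end{equation}
By the reflection principle, $W_{z,z'}(\rho\ge t)\le Ce^{-ct^2}$. A long path
from $I_k$ to $I_l$ has $\rho\ge d\max\{1,|k-l|-1\}$. For large $d$ we
therefore have
\begin{equation}\label{long}
\int_{\rm long}e^{3\sqrt d\,\rho}\,dW_{z,z'}\ \le\ e^{-d}\,2^{-|k-l|}
\qquad\text{for } x\in I_k,\ x'\in I_l .
\end{equation}

Suppose that $a_k$ short and $b_k$ long paths of $\Gamma$ start in $I_k$, and
put $n_k:=a_k+b_k$. Together with $\xi$ and $\xi'$, these numbers determine the
number $t_l$ of targets in $I_l$, and $\sum t_l=\sum n_k$. Let
$\tau_k:=\sum_l2^{-|k-l|}t_l$, so that $\sum\tau_k\le3\sum n_k$.

We first integrate the short paths, keeping all initial points and all long
paths fixed. Whether a window is bad does not depend on the course of the short
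paths. Each of them is only required to stay in an interval of integer length
at most $3d$, determined by its block and the walls. The set of assignments of
targets to short paths is invariant under permutations of the $a_k$ initial
points in each block, and it has at most $\prod_k(2\tau_k)^{a_k}$ elements. We
may thus apply Lemma \ref{lem:paths}, with $\Gamma_0$ consisting of
$\Gamma_\xi$, $\Gamma_{\xi'}$ and the long paths. Its assumption holds for
almost every $\Gamma_0$, by Fubini's theorem. The short paths contribute at
most
$$
\prod_k(C\tau_k)^{a_k}e^{-ca_k^2/d}.
$$
Only now do we take absolute values and insert \eqref{bad}. By \eqref{long}, the
long paths, summed over their targets, contribute at most
$\prod_k(Ce^{-d}\tau_k)^{b_k}$. There are at most $2^{n_k}$ ways to choose which
points of $I_k$ start long paths. The $f_k$ free points in $I_k$ have volume
$d^{f_k}/f_k!$. Here $f_k=n_k$, except in at most two blocks, where
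$f_k\ge n_k-M$ and hence $1/f_k!\le M!\,e^{n_k}/n_k!$. Finally,
$\prod_k\tau_k^{n_k}/n_k!\le e^{\sum\tau_k}\le e^{3\sum n_k}$.

Collecting these factors and summing over all $a_k$ and $b_k$, we bound the
kernel by
$$
C_d\,e^{-d^{3/2}n}\Big(\sum_{a,b\ge0}(Cd)^{a+b}e^{-ca^2/d-db}\Big)^{4n}
\le C_d\exp\Big(-n\big(d^{3/2}-Cd\,(\ln d)^2\big)\Big).
$$
This proves \eqref{kernel-bound} for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Let $\Lambda$ be a disk centered on the real axis, and take $\ell$ from Lemma
\ref{lem:renewal}. The coefficients
$X_{m,m'}:=\Xi_{m\ell,m'\ell}$ satisfy the hypotheses of Lemma
\ref{lem:crossing} in the appendix, with $\sigma:=e^{-\beta P\ell}$. Indeed,
(a) is Lemma \ref{lem:renewal}, (b) holds because
$\Xi_{L,L'}(\lambda,\lambda)=\Xi^\Dc_{L+L'}(\lambda)$, and (c) is Lemma
\ref{lem:surface}. Hence $P$ is analytic on $\Lambda\cap\R$.
\end{proof}

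\section{Rational and irrational statistics}

We can now carry the flux dependence of the dilute gas to all pressures.

\begin{cor}[Persistence of the flux dependence]
Let $\beta<\infty$ and $\alpha=\frac\mu\nu$, and suppose that
$\cos2\pi\nu\theta_1\ne\cos2\pi\nu\theta_2$. Then, in any bounded interval,
there are only finitely many $p>0$ for which
$g(\alpha,\theta_1)=g(\alpha,\theta_2)$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:analytic}, Proposition \ref{prop:dilute} and the inverse
function theorem, $g(\alpha,\theta_1)-g(\alpha,\theta_2)$ is real analytic in
$p\in(0,\infty)$. By \eqref{dilute} it has a nonzero limit as $p\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The existence of the limits, and parts (i) and (ii), are contained in
Propositions \ref{prop:limit} and \ref{prop:cont}.

For (iii), fix $\alpha=\frac\mu\nu$ and consider, at pressure $p$, the closed
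set
$$
E_p:=\{(\theta_1,\theta_2)\in[0,1]^2:\ g(\alpha,\theta_1)=g(\alpha,\theta_2)\}.
$$
Suppose that $|E_p|\ge\delta>0$ for a bounded sequence of distinct $p$. Then
the set of pairs belonging to infinitely many of these $E_p$ has measure at
least $\delta$, which contradicts the corollary. Hence $|E_p|=0$ for all but
countably many $p$. For such $p$, every level set of $g(\alpha,\cdot)$ has
measure zero, in particular the one at height $\bar g(\alpha)$.

By the corollary again, for all but countably many $p$ we have
\begin{equation}\label{period}
g(\alpha,0)\ne g\Big(\alpha,\frac1{k\nu}\Big)\qquad\text{for all integers }k\ge2 .
\end{equation}
The periods of $g(\alpha,\cdot)$ form a closed subgroup of $\R$ containing
$\frac1\nu$, so \eqref{period} implies that $\frac1\nu$ is the least period. We
let $\Pc$ be the union of these exceptional sets over all rational $\alpha$.

Finally, if $\alpha'\to\alpha$ with $\alpha'\ne\alpha$, then $\alpha'$ is either
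irrational or has a denominator tending to infinity. By (i) and (ii),
\begin{equation}\label{punctured}
\lim_{\alpha'\to\alpha,\ \alpha'\ne\alpha}g(\alpha',\theta)=\bar g(\alpha).
\end{equation}
Thus $g(\cdot,\theta)$ is continuous at $\alpha$ if and only if
$g(\alpha,\theta)=\bar g(\alpha)$. The last assertion follows, since a countable
union of null sets is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
We have $g_{\rm odd}=g(\alpha,0)$ and $g_{\rm even}=g(\alpha,\frac\alpha2)$.
These agree for irrational $\alpha$. They also agree for $\alpha=\frac\mu\nu$
with $\mu$ even, since then $\frac\alpha2\in\frac1\nu\Z$. If $\mu$ is odd, then
$g_{\rm even}=g(\alpha,\frac1{2\nu})$ and $C_\alpha=\frac1\nu$. Now
\eqref{split} follows from Theorem \ref{thm:main}(ii), and the statement for
$p\notin\Pc$ is \eqref{period} with $k=2$.

Let $\beta=\infty$. By \eqref{e},
$|e(\alpha,0)-e(\alpha,\frac1{2\nu})|=\pi^2/\nu^2$, so Proposition
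\ref{prop:ground} gives \eqref{split-lower}. Moreover, the average of
$e(\alpha,\cdot)$ is $\pi^2/3$, while $e(\alpha,0)-\pi^2/3$ equals
$-\pi^2/3\nu^2$ for odd $\nu$ and $2\pi^2/3\nu^2$ for even $\nu$. Hence
$$
|g(\alpha,0)-\bar g(\alpha)|\ \ge\ \frac{\pi^2}{3\nu^2}
-3\Big(\frac{\pi p}2\Big)^{2/3},
$$
which is positive when $p\nu^3<2\pi^2/27$. We conclude by \eqref{punctured} and
scaling.
\end{proof}

\section*{Appendix: Absence of crossings}

The renewal equation identifies $e^{-\beta P\ell}$ as a zero of an analytic
function, but by itself it does not prevent two zeros from crossing. Since the
kernel is complex, the Perron-Frobenius theorem is not available. We use
instead that an interface between two chemical potentials has bounded free
energy. This is an analytic form of the classical argument against phase
coexistence in one dimension, cp.\ \cite{BLP}.

\begin{lem}[No crossing]\label{lem:crossing}
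Let $\Lambda\subset\C$ be a disk centered on $\R$, and let
$\Gc=\sum_{m,m'\ge1}X_{m,m'}(\lambda,\lambda')s^ms'^{m'}$ converge for small
$s,s'$ and $\lambda,\lambda'\in\Lambda$. Assume the following.
\begin{itemize}
\item[(a)] There is an analytic $D$ on $\{|s|<2\}\times\Lambda$, with
$D(0,\lambda)=1$, such that $D(s,\lambda)D(s',\lambda')\,\Gc$ extends
analytically to $|s|,|s'|<2$ and $\lambda,\lambda'\in\Lambda$.
\item[(b)] $X_{m,m'}(\lambda,\lambda)$ depends only on $m+m'$ and $\lambda$.
\item[(c)] There is a continuous $\sigma:\Lambda\cap\R\to(0,1]$ such that
$C^{-1}\le X_{m,m'}(\lambda,\lambda')\,\sigma(\lambda)^m\sigma(\lambda')^{m'}\le C$
for all $m,m'$ and all real $\lambda,\lambda'\in\Lambda$.
\end{itemize}
Then $\sigma$ is real analytic.
\end{lem}

\begin{proof}
We use the following fact twice. Suppose that $(tt')^Kf(t,t')$ is analytic near
$(0,0)$ for some $K$, and that $f$ is bounded on a product of two open line
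segments ending at $0$. Then $f$ is analytic near $(0,0)$. Indeed, the Laurent
coefficients of negative powers of $t$ vanish for $t'$ on its segment, and
hence identically, and the same holds with $t$ and $t'$ interchanged.

For real $\lambda,\lambda'$, write $\sigma=\sigma(\lambda)$ and
$\sigma'=\sigma(\lambda')$. By (c),
\begin{equation}\label{abel}
C^{-1}ss'\ \le\ (\sigma-s)(\sigma'-s')\,\Gc\ \le\ Css'
\qquad\text{for } 0<s<\sigma,\ 0<s'<\sigma'.
\end{equation}
In particular $D(\sigma(\lambda),\lambda)=0$. Fix a real $\lambda_0$. By the
theorems of Weierstrass and Puiseux there is an integer $k\ge1$ such that, near
$(s,t)=(\sigma(\lambda_0),0)$,
$$
D(s,\lambda_0+t^k)=u(s,t)\prod_i(s-s_i(t))^{k_i},
$$
where $u$ is analytic and nonzero and the $s_i$ are distinct analytic germs.
Their values are distinct for small $t\ne0$. For small $t,t'\ne0$, let
$\varrho_{ij}(t,t')$ be the iterated residue of
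$\Gc(s,s';\lambda_0+t^k,\lambda_0+t'^k)$ at $s=s_i(t)$, $s'=s_j(t')$. It is an
analytic function divided by powers of the differences $s_i(t)-s_l(t)$,
$l\ne i$, and $s_j(t')-s_l(t')$, $l\ne j$. Hence $(tt')^K\varrho_{ij}$ is
analytic near $(0,0)$ for some $K$.

The rays $\arg t=0$ and $\arg t=\pi/k$ correspond to the two real sides of
$\lambda_0$. By continuity, on an initial segment of each ray we have
$\sigma(\lambda_0+t^k)=s_i(t)$ with a fixed index $i$. Take two such segments,
possibly the same, with indices $i$ and $j$, and let $t$ and $t'$ lie on them.
By \eqref{abel} and the fact above, $(\sigma-s)(\sigma'-s')\,\Gc$ is analytic at
$(s,s')=(\sigma,\sigma')$. Its value there is $\varrho_{ij}(t,t')$, which
therefore lies between $C^{-1}\sigma\sigma'$ and $C$. Using the fact again, we
see that $\varrho_{ij}$ is analytic at $(0,0)$, and nonzero there.

Now take $t'=\omega t$ with $\omega^k=1$, so that $\lambda'=\lambda$. By (b),
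$$
\Gc=\frac{s'F(s)-sF(s')}{s-s'},
$$
where $F(s):=s\,\partial_{s'}\Gc|_{s'=0}$ is meromorphic in $|s|<2$. Away from
$s=s'$, each of the two terms is analytic in one of the variables, so the
iterated residue at two distinct points is zero. Since
$\varrho_{ij}(t,\omega t)\ne0$ for small $t\neq0$, we must have
$s_i(t)=s_j(\omega t)$.

Taking the two segments equal shows that $s_i$ is an analytic function of
$t^k=\lambda-\lambda_0$. Taking them different shows that this same function
represents $\sigma$ on both sides of $\lambda_0$.
\end{proof}

\end{document}
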